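# A one-page proof that fully graphic bipartite and directed regions are P-stable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Erdős, Lippner, Nevo and Soukup proved that in a fully graphic region of bipartite or directed degree sequences, with class sizes $n$ and $m$, every perturbation ratio is at most $(nm)^5$. We give a one-page proof that uses no external results. It changes degrees in only one vertex class, and so gives the same bound under a strictly weaker hypothesis. We also show that the alternating-path length 9 behind the bound is best possible.

## 1. Introduction

Let $U$ and $W$ be disjoint sets with $|U|=n$ and $|W|=m$. Fix a matching $F\subseteq U\times W$ of forbidden pairs, possibly empty. The pairs in $(U\times W)\setminus F$ are *chords*, and a *graph* is a bipartite graph on $(U,W)$ whose edges are chords. The case $F=\varnothing$ gives ordinary bipartite graphs. Loopless digraphs arise when $F$ pairs the out-copy and the in-copy of each vertex.

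For integer vectors $C=(c_x)_{x\in U}$ and $D=(d_z)_{z\in W}$, let $\mathcal G(C,D)$ be the set of graphs with these degrees. The pair $(C,D)$ is *graphic* if this set is nonempty. Its *perturbation ratio* is then

$$
\partial^{++}(C,D)=\sum_{u\in U}\sum_{w\in W}\frac{|\mathcal G(C+e_u,D+e_w)|}{|\mathcal G(C,D)|},
$$

where $e_u$ and $e_w$ are unit vectors. A *region* is the set of all pairs $(C,D)$ satisfying

$$
\gamma_2\le c_x\le\gamma_1\ \ (x\in U),\qquad \delta_2\le d_z\le\delta_1\ \ (z\in W),\qquad \sum_x c_x=\sum_z d_z=\Sigma
$$

for given integers $\gamma_1,\gamma_2,\delta_1,\delta_2,\Sigma$. It is *fully graphic* if all its members are graphic.

**Theorem A** (Erdős, Lippner, Nevo and Soukup [1, Theorem 4.1]). *Every member $(C,D)$ of a fully graphic region satisfies $\partial^{++}(C,D)\le (nm)^5$.*

### Previous work

A polynomial bound on the perturbation ratio is called *P-stability*, a notion due to Jerrum and Sinclair [2]. It implies rapid mixing of the appropriate switch Markov chain [3]. For $F=\varnothing$, Fu, Qin and Wang [4] have since proved rapid mixing for all degree sequences.

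Jerrum, McKay and Sinclair [5] introduced the method of proving P-stability by finding short alternating trails. For simple undirected graphs, Erdős, Miklós and Soukup [6] showed that fully graphic regions with unrestricted degree sum are P-stable. Erdős, Lippner, Nevo and Soukup extended this to a prescribed degree sum in [7], and adapted that argument to prove Theorem A.

The proof in [1] is the only earlier proof of Theorem A that I know. It explores the graph from both perturbed vertices, splits each class into seven parts, and moves edges in two symmetric ways. Five structural claims lead to a "blocking configuration" defined by five conditions. A separate lemma, proved by trail decomposition and induction, shows that such a configuration yields a non-graphic pair.

### What is new

We replace that structural analysis by one distance function and one operation, the reversal of paths of length two. The argument proves the following stronger statement, in which $D$ stays fixed.

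**Theorem 1.** *Let $C$ have all its entries in an interval $[a,b]$, and suppose that*

$(\ast)$ *the pair $(C',D)$ is graphic for every integer vector $C'\in[a,b]^U$ with the same sum as $C$.*

*Then $\partial^{++}(C,D)\le(nm)^5$.*

Theorem A follows by taking $[a,b]=[\gamma_2,\gamma_1]$, since every pair $(C',D)$ in $(\ast)$ then lies in the region. The side conditions on the parameters in [1], such as $n\ge m$, are not needed.

Section 2 contains the whole proof. Section 3 gives two examples, which the proof does not use. They show that $(\ast)$ is strictly weaker than the hypothesis of Theorem A, and that the path length 9 is optimal.

**Credit for ideas.** The overall plan comes from [1, 7]: if there is no short alternating path, move edges to produce a non-graphic pair inside the region. The comparison of degrees with those of $u$ and of a neighbour of $w$ also appears in [1]. The final count is the one in [1], following [5]. The fact that distance labels remain valid when arcs of shortest paths are reversed comes from the maximum-flow algorithms of Dinic [8] and of Edmonds and Karp [9].

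## 2. The proof

Given a graph, orient every chord: **from $U$ to $W$ if it is an edge, and from $W$ to $U$ if it is not.** Reversing an arc thus means deleting or inserting an edge. A directed path alternates between edges and non-edges, so reversing it changes degrees only at its two ends.

**Lemma 2.** *Under the hypotheses of Theorem 1, every $G\in\mathcal G(C+e_u,D+e_w)$ has a directed path of length at most $9$ from $u$ to $w$.*

*Proof.* Suppose not. Let the *height* $h(v)$ be the directed distance from $u$ to $v$ in $G$, with $h(v)=\infty$ if $v$ is unreachable. Finite heights are even on $U$ and odd on $W$, so $h(w)\ge 11$. Also,

$$
h(t)\le h(s)+1\qquad\text{for every arc } s\to t. \tag{1}
$$

Keep the heights fixed. **As long as there is a directed path $x\to z\to x'$ with heights $4,5,6$, reverse it.**

Each reversal turns two upward arcs into downward arcs. Hence the process stops, and the final graph $G'$ still satisfies (1). The number of edges is unchanged, and degrees have changed only at heights 4 and 6. Therefore

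$$
G'\in\mathcal G(C'+e_u,\,D+e_w),
$$

where $C'$ has the same sum as $C$ and agrees with $C$ at all other heights. We show that $C'$ violates $(\ast)$. From now on, arcs and neighbourhoods $N(\cdot)$ refer to $G'$. By (1), all $d_w+1\ge1$ neighbours of $w$ have height at least 10.

*Step 1: the entries of $C'$ lie in $[a,b]$.* Let $x$ have height 4 or 6, and choose $y\in N(w)$. Let $(s,t)$ be either $(u,x)$ or $(x,y)$. Then $h(t)>h(s)+2$, so by (1) there is no path $s\to z\to t$. Thus $tz\in F$ for every $z\in N(s)\setminus N(t)$. Since $F$ is a matching,

$$
|N(u)\setminus N(x)|\le1\qquad\text{and}\qquad |N(x)\setminus N(y)|\le 1 .
$$

The first inequality gives $|N(u)|-1\le|N(x)|$. The second gives $|N(x)|\le|N(y)|$, because $w\in N(y)\setminus N(x)$. Hence

$$
a\le c_u\le c'_x\le c_y\le b.
$$

*Step 2: the pair $(C',D)$ is not graphic.* Suppose $H\in\mathcal G(C',D)$, and put $A=\{x\in U: h(x)\ge6\}$. No directed path of length two in $G'$ leads from $U\setminus A$ to $A$, since by (1) its heights would be $4,5,6$. So for each $z\in W$, either $N(z)\subseteq A$, or every chord between $z$ and $A$ is an edge of $G'$. In both cases

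$$
|N_H(z)\cap A|\le|N(z)\cap A|. \tag{2}
$$

Indeed, in the first case the right side is at least $d_z$, and in the second case $N_H(z)\cap A\subseteq N(z)$. For $z=w$ the inequality is strict, because the right side is $d_w+1$.

Summing (2) over $z$ shows that fewer edges meet $A$ in $H$ than in $G'$. But $u\notin A$, so both numbers equal $\sum_{x\in A}c'_x$. Thus no such $H$ exists.

Steps 1 and 2 together contradict $(\ast)$. ∎

*Proof of Theorem 1.* For each triple $(u,w,G)$ with $G\in\mathcal G(C+e_u,D+e_w)$, use Lemma 2 to choose a directed path

$$
P=(x_1,z_1,\dots,x_k,z_k),\qquad x_1=u,\quad z_k=w,\quad k\le5.
$$

Its first and last arcs are edges, so reversing it gives a graph $H\in\mathcal G(C,D)$. The pair $(H,P)$ determines $(u,w,G)$.

Repeating the last pair $(x_k,z_k)$ until there are five pairs encodes $P$ as an element of $(U\times W)^5$. This encoding is injective, because the vertices of a path are distinct. Hence there are at most $(nm)^5\,|\mathcal G(C,D)|$ triples, as required. ∎

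## 3. Two examples

In both examples $F=\varnothing$ and $n=m=7$. Write $g_D(k)=\sum_z\min(d_z,k)$. We use the Gale–Ryser theorem [10, 11]: a pair $(C,D)$ of nonnegative integer vectors with equal sums is graphic if and only if, for each $1\le k\le n$, the $k$ largest entries of $C$ sum to at most $g_D(k)$. All lists of bounds below run over $k=1,\dots,7$.

**Example 3 (Theorem 1 covers pairs that Theorem A does not).** Let

$$
C=(5,5,5,2,1,1,1),\qquad D=(5,5,4,3,1,1,1).
$$

If $C'\in[1,5]^7$ has sum 20, then its $k$ largest entries sum to at most $\min(5k,13+k)$, that is, to at most $5,10,15,17,18,19,20$. The values of $g_D$ are $7,11,15,18,20,20,20$. So $(\ast)$ holds with $[a,b]=[1,5]$.

However, every region containing $(C,D)$ also contains $(C,C)$, which is not graphic because $g_C(3)=14<15$. Thus $(C,D)$ lies in no fully graphic region.

**Example 4 (the length 9 is optimal, even for fully graphic regions).** Consider the region with all degrees in $[1,5]$ and $\Sigma=21$, and let $(C,D)$ be any member. The $k$ largest entries of $C$ sum to at most $\min(5k,14+k)$, that is, to at most $5,10,15,18,19,20,21$.

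While $D$ has two entries strictly between 1 and 5, move a unit from the smaller to the larger, breaking ties arbitrarily. This raises the sum of squares, so the process ends, necessarily at a rearrangement of $(5,5,5,3,1,1,1)$. No move increases $g_D(k)$, because $\min(\cdot,k)$ is concave. So the original values of $g_D$ are at least $7,11,15,18,21,21,21$, and the region is fully graphic.

Now take disjoint sets $L_0=\{u\},L_1,\dots,L_8,L_9=\{w\}$ with the sizes shown below. The even layers form $U$ and the odd layers form $W$. For $i$ even and $j$ odd, join all of $L_i$ to all of $L_j$ if $j=i+1$ or $j\le i-3$, and add no other edges.

| Layer | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 |
|---|---|---|---|---|---|---|---|---|---|---|
| Size | 1 | 2 | 2 | 1 | 1 | 1 | 1 | 2 | 2 | 1 |
| Degree of each vertex | 2 | 5 | 1 | 5 | 3 | 3 | 5 | 1 | 5 | 2 |

Subtracting 1 from the degrees of $u$ and $w$ gives a member of the region. Every arc raises the layer index by at most one, so every directed path from $u$ to $w$ has length at least 9.

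Thus the constant 9 cannot be lowered in Lemma 2 or in [1, Theorem 4.4]. We make no claim that the numerical bound $(nm)^5$ is optimal.

## References

1. P. L. Erdős, G. Lippner, N. Nevo and L. Soukup, *P-stable degree sequence regions for bipartite and directed graphs*, arXiv:2610.35777 (2026).
2. M. Jerrum and A. Sinclair, *Fast uniform generation of regular graphs*, Theoret. Comput. Sci. 73 (1990), 91–100.
3. P. L. Erdős, C. Greenhill, T. R. Mezei, I. Miklós, D. Soltész and L. Soukup, *The mixing time of switch Markov chains: a unified approach*, European J. Combin. 99 (2022), 103421.
4. W. Fu, Q. Qin and G. Wang, *Spectral gap for the binary fixed-margin swap chain*, arXiv:2606.22636 (2026).
5. M. Jerrum, B. D. McKay and A. Sinclair, *When is a graphical sequence stable?*, in Random Graphs, Vol. 2, Wiley, 1992, 101–115.
6. P. L. Erdős, I. Miklós and L. Soukup, *Fully graphic degree sequences and P-stable degree sequences*, Adv. in Appl. Math. 163 (2025), 102805.
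7. P. L. Erdős, G. Lippner, N. Nevo and L. Soukup, *Any fully graphic region of degree sequences can be sampled rapidly*, arXiv:2511.13564 (2025).
8. E. A. Dinic, *Algorithm for solution of a problem of maximum flow in a network with power estimation*, Soviet Math. Dokl. 11 (1970), 1277–1280.
9. J. Edmonds and R. M. Karp, *Theoretical improvements in algorithmic efficiency for network flow problems*, J. ACM 19 (1972), 248–264.
10. D. Gale, *A theorem on flows in networks*, Pacific J. Math. 7 (1957), 1073–1082.
11. H. J. Ryser, *Combinatorial properties of matrices of zeros and ones*, Canad. J. Math. 9 (1957), 371–377.
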